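\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathfrak L}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\WBP}{\operatorname{WBP}}

\begin{document}

\title[Short proofs of a heat kernel bound and a $T1$ theorem]
{Short proofs of the heat kernel bound and the $T1$ theorem in the
$(k,a)$-generalized Laguerre setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

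{\small\noindent{\bf Abstract:}
Shi, Han and Liu recently obtained an upper bound for the heat kernel of
$\LL=|\xi|^{2-a}\Delta_k$ and a $T1$ theorem for singular integrals whose
kernels involve both a coordinate distance and an orbit distance. We give
short proofs of both results, for all admissible parameters. The heat
kernel bound comes from one Lyapunov function and an elementary Nash
inequality, and it reaches the endpoint exponent left out of the original
statement. For the $T1$ theorem we show that every kernel in the class is
a standard kernel plus a kernel satisfying Schur's test. The standard
part is then treated directly with tent functions. The Poisson kernel
estimates and the $L^p$ theory follow.

\medskip\noindent{\bf Keywords:} Dunkl operator, heat kernel, Nash
inequality, Calder\'on--Zygmund operator, $T1$ theorem\par}

\tableofcontents

\section{Introduction}

In Dunkl analysis a finite reflection group $G$ enters both the
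differential operators and the underlying measure. As a result, the
natural kernels are large near the diagonal and also near its reflected
copies. The heat kernel of the Dunkl Laplacian $\Delta_k$ was constructed
in \cite{Rosler} and estimated in \cite{ADH,DH}. A class of singular
integrals adapted to this geometry, with its $T1$ theorem, was introduced
in \cite{THHLL}.

Ben Sa\"id, Kobayashi and {\O}rsted \cite{BKO} added a second parameter
$a>0$. Their theory is built on the operator and the measure
\[
 \LL=|\xi|^{2-a}\Delta_k,\qquad
 dw_{k,a}(\xi)=|\xi|^{a-2}\prod_{\alpha\in R_+}
 |\langle\alpha,\xi\rangle|^{2k(\alpha)}\,d\xi
 \qquad(\xi\in\R^n),
\]
where $R_+$ is a positive root system of $G$ and $k$ is a $G$-invariant
multiplicity function. Shi, Han and Liu \cite{SHL} extended the heat
kernel bound and the $T1$ theorem to this setting. These are the two
principal results of \cite{SHL}, and our purpose is to prove both more
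simply. As in that paper, we assume only that
\[
 n\ge1,\qquad a>0,\qquad k\ge0,\qquad
 N:=\frac{2(n+2\gamma+a-2)}a>0,\qquad
 \text{where }\gamma=\sum_{\alpha\in R_+}k(\alpha).
\]

All statements are written in the variable
$x=\phi(\xi)=\frac2a|\xi|^{a/2-1}\xi$, which is denoted by a hat in
\cite{SHL}. The balls and test functions of \cite{SHL} then become
Euclidean balls and $C_c^\infty(\R^n)$. Let $\mu$ be the image of
$w_{k,a}$ under $\phi$, and put
\begin{gather*}
 d(x,y)=\min_{g\in G}|x-gy|,\qquad V(x,r)=\mu(B(x,r)),\\
 V(x,y,r)=\max\{V(x,r),V(y,r)\}.
\end{gather*}
Kernels and function spaces are taken with respect to $\mu$.

\begin{theorem}\label{thm:heat}
For each $t>0$ the operator $H_t=e^{t\LL}$ has a nonnegative symmetric
kernel $h_t$. For almost every $x$,
\begin{equation}\label{eq:moment}
 \int h_t(x,y)\,d\mu(y)=1,\qquad
 \int|x-y|^2h_t(x,y)\,d\mu(y)\le Ct.
\end{equation}
For $0<\sigma\le2$ and almost every $(x,y)$,
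\begin{equation}\label{eq:heat}
 h_t(x,y)\le\frac{C}{V(x,y,\sqrt t)}
 \Bigl(1+\frac{|x-y|}{\sqrt t}\Bigr)^{-\sigma}e^{-c\,d(x,y)^2/t}.
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{SHL}, where $\sigma<2$. For $a=2$ the endpoint
$\sigma=2$ is due to Dziuba\'nski and Hejna \cite{DH}. Subordination gives
the corresponding result for the kernel $p_t$ of $e^{-t\sqrt{-\LL}}$.

\begin{theorem}\label{thm:poisson}
Let $m\ge0$ be an integer, $0<\sigma\le2$ and $\sigma<1+\min(n,N)$. For
each $t>0$ and almost every $(x,y)$,
\[
 |t^m\partial_t^mp_t(x,y)|\le\frac{C_{m,\sigma}}{V(x,y,t+d(x,y))}\,
 \frac t{t+d(x,y)}\Bigl(\frac{t+d(x,y)}{t+|x-y|}\Bigr)^\sigma .
\]
In particular, $\sigma=1$ is always allowed. The kernels
$q_t=-t\partial_tp_t$ integrate to zero in either variable, and they
define operators on $L^p$, $1\le p\le\infty$, with norms bounded
uniformly in $t$.
\end{theorem}

The singular integrals of \cite{SHL} are the following.

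\begin{definition}\label{def:CZ}
Let $T:C_c^\infty\to(C_c^\infty)'$ be linear and continuous, and suppose
that $\langle Tf,g\rangle=\iint K(x,y)f(y)\overline{g(x)}\,d\mu(y)d\mu(x)$
whenever $f$ and $g$ have disjoint supports. We call $T$ a
\emph{$(k,a)$-Calder\'on--Zygmund singular integral operator} if there
are $0<\varepsilon\le1$ and $C_K>0$ such that, whenever $d=d(x,y)>0$,
\begin{align}
 |K(x,y)|&\le\frac{C_K}{V(x,d)}\Bigl(\frac d{|x-y|}\Bigr)^\varepsilon,
 \label{eq:K1}\\
 |K(x',y)-K(x,y)|&\le\frac{C_K}{V(x,d)}
 \Bigl(\frac{|x-x'|}{|x-y|}\Bigr)^\varepsilon
 \quad\text{if }|x-x'|\le d/2,\label{eq:K2}\\
 |K(x,y')-K(x,y)|&\le\frac{C_K}{V(x,d)}
 \Bigl(\frac{|y-y'|}{|x-y|}\Bigr)^\varepsilon
 \quad\text{if }|y-y'|\le d/2.\label{eq:K3}
\end{align}
The kernel is called \emph{standard} if these estimates hold for all
$x\ne y$ with $|x-y|$ in place of $d$.
\end{definition}

\begin{theorem}\label{thm:Lp}
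If such an operator is bounded on $L^2$, then it is bounded on $L^p$ for
$1<p<\infty$, from $L^1$ to $L^{1,\infty}$, and from $L^\infty$ to $\BMO$.
Each norm is at most a constant times $\|T\|_{2\to2}+C_K$.
\end{theorem}

\begin{theorem}\label{thm:T1}
A $(k,a)$-Calder\'on--Zygmund singular integral operator $T$ has a bounded
extension to $L^2$ if and only if $T1\in\BMO$, $T^*1\in\BMO$ and
$T\in\WBP$. In that case
\[
 \|T\|_{2\to2}\le C\bigl(C_K+\|T\|_{\WBP}+\|T1\|_{\BMO}
 +\|T^*1\|_{\BMO}\bigr).
\]
\end{theorem}

The proof of Theorem~\ref{thm:heat} in \cite{SHL} uses a Poincar\'e
inequality on a Weyl chamber, Sturm's Gaussian bounds for local Dirichlet
forms, and computations with Bessel kernels in two spherical harmonic
sectors. We replace these by the observation that
$(1+|x-y|^2)e^{\lambda d(x,y)}$ is, after smoothing, a Lyapunov function
for $\LL$, and by a Nash inequality obtained by translating into a chamber.
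The method is that of Nash \cite{Nash}, with exponential weights as in
Davies \cite{Davies}. Lyapunov functions were combined with weighted Nash
inequalities in \cite{BBGM}. The volume-weighted form of the inequality is
that of \cite{BCS}, and our proof of it is a pseudo-Poincar\'e argument
in the sense of \cite{SC}. The final step refines the semigroup splitting
of \cite{SHL} by using three factors instead of two.

The proof of Theorem~\ref{thm:T1} in \cite{SHL} follows \cite{THHLL}. It
carries both distances through a commutation lemma, two classes of
molecules, almost orthogonality estimates and two Calder\'on reproducing
formulae. Here the group is removed at the outset. The part of $K$ on
which $d(x,y)<|x-y|/2$ occupies only one scale near each point of the
orbit of $x$. It therefore satisfies Schur's test, and the rest of $K$ is
standard (Proposition~\ref{prop:split}). This reduces
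Theorem~\ref{thm:T1} to the classical situation of \cite{DJ,DJS}. We do
not quote the classical theorem, but prove what is needed directly.

The closest earlier work that we know is for $a=2$. Dziuba\'nski and Hejna
\cite{DH2} verified the Euclidean H\"ormander condition for kernels of
Dunkl multipliers. Han, Lee, Li, Sawyer and Wu \cite{HLLSW} obtain
standard kernels by lifting to a matrix operator on a chamber, which
requires estimates near the walls in order to test on chamber indicators.
We have not seen Proposition~\ref{prop:split} stated, although subtracting
a bounded error to reach a classical operator is a familiar strategy; see
\cite{Li} for a recent instance. In Section~\ref{sec:T1}, the telescoping
sum is that of \cite{BCR}, splines for a general doubling measure appear
in \cite{AH}, and the frame identity is of the type known for spline tight
frames \cite{CHS}.

Section~\ref{sec:prelim} fixes the setting. Theorems~\ref{thm:heat} and
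\ref{thm:poisson} are proved in Section~\ref{sec:kernels},
Theorem~\ref{thm:Lp} in Section~\ref{sec:CZ}, and Theorem~\ref{thm:T1} in
Section~\ref{sec:T1}. The last two sections do not depend on
Section~\ref{sec:kernels}, and no result of \cite{SHL} is used.

\subsection{Notation}
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when also
$B\lesssim A$. Constants depend only on $n$, $a$, the root system, $k$ and
the exponents involved. The pairing $\langle f,g\rangle$ extends
$\int f\bar g\,d\mu$. We fix a smooth, radial, radially nonincreasing
function $\zeta$ that equals $1$ on $B(0,1)$ and is supported in $B(0,2)$,
and we put $\zeta_L=\zeta(\cdot/L)$. We also fix a smooth radial function
$\theta\ge0$ supported in $B(0,1)$ with $\int\theta\,dx=1$. Convolutions
are taken with respect to Lebesgue measure.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dunkl operators}
We take the roots to be unit vectors, which only multiplies $w_{k,a}$ by
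a constant. With $\sigma_\alpha$ the reflection in $\alpha^\perp$,
\[
 \Delta_kf(\xi)=\Delta f(\xi)+\sum_{\alpha\in R_+}k(\alpha)
 \Bigl(\frac{2\partial_\alpha f(\xi)}{\langle\alpha,\xi\rangle}
 -\frac{f(\xi)-f(\sigma_\alpha\xi)}{\langle\alpha,\xi\rangle^2}\Bigr).
\]
For $f$ smooth and compactly supported in the variable $\xi$, let
\[
 \EE(f)=\int\Bigl(|\nabla_\xi f|^2+\frac12\sum_{\alpha\in R_+}k(\alpha)
 \frac{|f-f\circ\sigma_\alpha|^2}{\langle\alpha,\xi\rangle^2}\Bigr)dw_{k,2}.
\]
Integration by parts identifies this with the form of $-\Delta_k$ in
$L^2(w_{k,2})$. It is closable in $L^2(w_{k,a})$, since off a closed null
set all the weights are locally bounded above and below. Normal
contractions do not increase it. Its closure is therefore a Dirichlet form
\cite{FOT}, and $H_t$ is by definition the associated symmetric Markov
semigroup. This is the realization of $\LL$ used in \cite{SHL}. We extend
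$H_t$ to nonnegative measurable functions by monotone limits.

\subsection{Coordinates, distances and volumes}
The map $\phi$ commutes with $G$. In polar coordinates one finds that
$d\mu=w\,dx$, where
\[
 w(x)=c\,|x|^{\beta}\prod_{\alpha\in R_+}
 |\langle\alpha,x\rangle|^{2k(\alpha)},\qquad \beta=N-n-2\gamma .
\]
Thus $\mu$ is $G$-invariant and homogeneous of degree $N$. A
\emph{chamber} is a component of $\R^n\setminus\bigcup_\alpha\alpha^\perp$.
For each chamber $\mathcal C$, fix a closed ball
$U_{\mathcal C}\subset\mathcal C\cap B(0,1)$ of positive radius.

\begin{lemma}\label{lem:volume}
If $y\in\overline{\mathcal C}$, $|y|\ge2$, $v\in U_{\mathcal C}$ and
$0\le s\le1$, then
\begin{equation}\label{eq:shift}
 w(y)\lesssim w(y+sv),\qquad w(y+v)\asymp V(y,1).
\end{equation}
With $\nu=\min(n,N)$ and $D=n+|\beta|+2\gamma$, we have for all $x,y$ and
$0<r\le s$
\begin{equation}\label{eq:growth}
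 \Bigl(\frac sr\Bigr)^{\nu}\lesssim\frac{V(x,s)}{V(x,r)}
 \lesssim\Bigl(\frac sr\Bigr)^{D},\qquad
 V(x,r)\lesssim\Bigl(1+\frac{d(x,y)}r\Bigr)^DV(y,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega(y)=(1+|y|)^\beta\prod_\alpha
(1+|\langle\alpha,y\rangle|)^{2k(\alpha)}$. For $y,v,s$ as stated,
\[
 |\langle\alpha,y+sv\rangle|=|\langle\alpha,y\rangle|+s|\langle\alpha,v\rangle|,
 \qquad|\langle\alpha,v\rangle|\asymp1,\qquad|y+sv|\asymp|y|.
\]
Hence $w(y)\lesssim w(y+sv)$ and $w(y+v)\asymp\omega(y)$. Since also
$w\lesssim\omega(y)$ on $B(y,1)$, we get $V(y,1)\asymp\omega(y)$ and
\eqref{eq:shift}. For $|y|\le2$, both $V(y,1)$ and $\omega(y)$ are
comparable to $1$, because $N>0$. By homogeneity,
\[
 V(x,r)\asymp r^n(r+|x|)^\beta\prod_{\alpha\in R_+}
 (r+|\langle\alpha,x\rangle|)^{2k(\alpha)} .
\]
Put $q=(s+|x|)/(r+|x|)\in[1,s/r]$. Each quotient
$(s+|\langle\alpha,x\rangle|)/(r+|\langle\alpha,x\rangle|)$ lies in
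$[q,s/r]$. So $V(x,s)/V(x,r)$ lies between constant multiples of
$(s/r)^nq^{N-n}\ge(s/r)^\nu$ and $(s/r)^D$. Finally,
$V(x,r)\le V(y,r+d(x,y))$ by $G$-invariance.
\end{proof}

For $\delta\ge0$ set
\[
 W_r^\delta(x,y)=\frac1{V(x,r+|x-y|)}\Bigl(\frac r{r+|x-y|}\Bigr)^\delta .
\]
By doubling, $W_r^\delta$ changes by a bounded factor if $x$ and $y$ are
interchanged or moved by $O(r)$. Summing over dyadic annuli gives, for
$\delta>0$ and $j\ge0$,
\begin{gather}
 \int_{B(x,r)}\frac{|x-y|^\delta}{V(x,|x-y|)}\,d\mu(y)\lesssim r^\delta,
 \label{eq:inner}\\
 \int W_r^\delta(x,y)\,d\mu(y)\lesssim1,\qquad
 \int_{B(x,2^jr)}W_r^0(x,y)\,d\mu(y)\lesssim j+1.\label{eq:outer}
\end{gather}

\subsection{Semigroups and function spaces}\label{sec:spaces}
Let $\Delta_{k,S}$ be the spherical part of $\Delta_k$. In the variable
$x$, with $\rho=|x|$, the chain rule gives
\[
 \LL=\partial_\rho^2+\frac{N-1}\rho\partial_\rho
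 +\frac4{a^2\rho^2}\Delta_{k,S}
 =\frac4{a^2}\Delta_k+c_1\partial_\rho^2+\frac{c_2}\rho\partial_\rho
\]
for some constants $c_1,c_2$, where $\Delta_k$ now acts in $x$. Taylor's
formula shows that $|\Delta_kf|\lesssim\|\nabla^2f\|_\infty$, so
\begin{equation}\label{eq:Lbound}
 |\LL f(y)|\lesssim\|\nabla^2f\|_\infty+|\nabla f(y)|/|y|.
\end{equation}
Put $\Gamma(f,u)=4a^{-2}\nabla f\cdot\nabla u
+c_1\partial_\rho f\,\partial_\rho u$. If $u$ is $G$-invariant, then
\begin{equation}\label{eq:product}
 \LL(fu)=u\LL f+f\LL u+2\Gamma(f,u),\qquad
 \LL e^{u}=e^{u}\bigl(\LL u+\Gamma(u,u)\bigr).
\end{equation}
A test function that is constant near $0$ is also a test function in
$\xi$, so it belongs to the domain of the generator. Since
$|\nabla\zeta_L|\lesssim L^{-1}$ and $|\LL\zeta_L|\lesssim L^{-2}$, it
follows from \eqref{eq:product} that the domain contains every smooth $f$
which is constant near $0$ and has $f,\nabla f,\LL f\in L^2$.

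The differential of $\phi$ has singular values $|\xi|^{a/2-1}$ and
$\frac2a|\xi|^{a/2-1}$. Hence, on the core of $\EE$,
\begin{equation}\label{eq:energy}
 \|\nabla f\|_2^2\lesssim\EE(f).
\end{equation}
The dilation $f\mapsto f(s\,\cdot)$ multiplies $\|f\|_2^2$ by $s^{-N}$ and
$\EE(f)$ by $s^{2-N}$. Consequently, as soon as the heat kernel exists for
one time, it exists for all times and satisfies
\begin{equation}\label{eq:scaling}
 h_{s^2t}(sx,sy)=s^{-N}h_t(x,y).
\end{equation}

We now recall the testing conditions of \cite{SHL}. Let $\mathcal K$ be
the Schwartz kernel of $T$, so that
$\langle Tf,g\rangle=\langle\mathcal K,\bar g\otimes f\rangle$, and fix
$0<\eta\le1$. Then $T\in\WBP$ means that
\[
 |\langle\mathcal K,F\rangle|\le C\,V(x_0,y_0,r)
\]
for every $F\in C_c^\infty(B(x_0,r)\times B(y_0,r))$ that is bounded by
$1$ and has $\eta$-H\"older seminorm at most $r^{-\eta}$ in each variable
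separately. The best constant is $\|T\|_{\WBP}$.

Let $\psi\in C_c^\infty(B(x_0,r))$ have $\int\psi\,d\mu=0$, and let
$0\le\chi\le1$ be a test function equal to $1$ where $d(x_0,\cdot)\le4r$.
One defines
\begin{equation}\label{eq:T1def}
 \langle T1,\psi\rangle=\langle T\chi,\psi\rangle
 +\iint[K(x,y)-K(x_0,y)](1-\chi(y))\overline{\psi(x)}\,d\mu(y)d\mu(x).
\end{equation}
The integral converges absolutely, by \eqref{eq:K2} and summation over
the shells $d(x_0,y)\asymp2^jr$. The right side does not depend on $\chi$.
The same definition applies to standard kernels. By dominated convergence,
\begin{equation}\label{eq:T1lim}
 \langle T1,\psi\rangle=\lim_{L\to\infty}\langle T\chi_L,\psi\rangle
 \quad\text{if $0\le\chi_L\le1$ and $\chi_L=1$ on $B(0,L)$.}
\end{equation}

We use three textbook facts about a doubling measure \cite{CW,CW2}.
\begin{itemize}
\item The Hardy--Littlewood maximal operator $M$ is bounded on $L^2$.
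\item (John--Nirenberg) For every ball $B$,
$\int_B|b-b_B|^2d\mu\lesssim\|b\|_{\BMO}^2\,\mu(B)$.
\item (Calder\'on--Zygmund) An $L^2$-bounded operator with a standard
kernel is of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$, with
norms $\lesssim\|T\|_{2\to2}+C_K$.
\end{itemize}
The last fact is needed only for the corresponding assertions of
Theorem~\ref{thm:Lp}.

\section{\texorpdfstring{$(k,a)$-heat kernel and $(k,a)$-Poisson kernel}
{(k,a)-heat kernel and (k,a)-Poisson kernel}}\label{sec:kernels}

\subsection{A Lyapunov function and a Nash inequality}
For $\lambda\ge1$ let
\[
 \Phi_\lambda(x,y)=(1+|x-y|^2)\,e^{\lambda d(x,y)}.
\]

\begin{lemma}\label{lem:lyapunov}
For every $x\in\R^n$, $\lambda\ge1$ and $0<t\le1$,
\[
 H_t[\Phi_\lambda(x,\cdot)]\le e^{C\lambda^2}\Phi_\lambda(x,\cdot)
 \quad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
We replace each factor of $\Phi_\lambda(x,\cdot)$ by a smooth function
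that is constant on $B(0,1)$. For the first factor take
\[
 P(y)=1+|x|^2+(1-\zeta(y))\bigl(|y|^2-2\langle x,y\rangle\bigr).
\]
This is a convex combination of $1+|x-y|^2$ and $1+|x|^2$, and the latter
occurs only for $|y|\le2$. Hence $P(y)\asymp1+|x-y|^2$. By
\eqref{eq:Lbound} and \eqref{eq:product},
$|\nabla P|+|\LL P|\lesssim1+|x-y|\lesssim P$.

For the second factor, let $y^*=(1-2/|y|)_+\,y$. The map $y\mapsto y^*$ is
$1$-Lipschitz, commutes with $G$, vanishes on $B(0,2)$, and moves points
by at most $2$. For $L>0$ put
\[
 \ell(y)=\min\{d(x,y),L-|y|\},\qquad
 u=\theta*\bigl(y\mapsto\ell(y^*)\bigr).
\]
Then $u$ is $G$-invariant and constant on $B(0,1)$, and it satisfies
$|u-\ell|\le3$ and $|\nabla u|+|\nabla^2u|\lesssim1$. So
$|\LL u|\lesssim1$ by \eqref{eq:Lbound}.

Let $U=Pe^{\lambda u}$. By \eqref{eq:product},
$|\nabla U|+|\LL U|\le C\lambda^2U$, with $C$ independent of $x$, $L$ and
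$\lambda$. As $U$ decays exponentially, it lies in the domain of the
generator, and
\[
 \partial_t\bigl(e^{-C\lambda^2t}H_tU\bigr)
 =e^{-C\lambda^2t}H_t(\LL U-C\lambda^2U)\le0 .
\]
Thus $H_tU\le e^{C\lambda^2}U$ for $t\le1$, which gives
$H_t(Pe^{\lambda\ell})\le e^{C\lambda^2+6\lambda}Pe^{\lambda\ell}$. Let
$L\to\infty$ and use monotone convergence.
\end{proof}

\begin{lemma}\label{lem:nash}
For $f$ in the domain of $\EE$ and $r>0$,
\[
 \|f\|_2\lesssim r\,\EE(f)^{1/2}+\int|f(y)|\,V(y,r)^{-1/2}\,d\mu(y).
\]
\end{lemma}

\begin{proof}
By dilation we may take $r=1$. Let
$Af(y)=V(y,1)^{-1}\int_{B(y,1)}|f|\,d\mu$. By doubling, Schur's test shows
that $A$ is bounded on $L^2$, and Minkowski's inequality gives
$\|Af\|_2\lesssim\int|f|V(\cdot,1)^{-1/2}d\mu$. In view of
\eqref{eq:energy}, it suffices to prove
\begin{equation}\label{eq:pseudo}
 \|f\|_2\lesssim\|\nabla f\|_2+\|Af\|_2
\end{equation}
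for $f$ in the core. For $y\in\mathcal C$ with $|y|\ge2$ and
$v\in U_{\mathcal C}$,
\[
 |f(y)|\le\int_0^1|\nabla f(y+sv)|\,ds+|f(y+v)|.
\]
Average over $v\in U_{\mathcal C}$. By the first part of \eqref{eq:shift},
each function $\nabla f(\cdot+sv)$ has norm $\lesssim\|\nabla f\|_2$ in
$L^2(\mathcal C\setminus B(0,2))$. By the second part, the average of
$|f(y+v)|$ is $\lesssim Af(y)$. Summing over the chambers bounds
$\|f\|_{L^2(|y|\ge2)}$ by the right side of \eqref{eq:pseudo}.

Near the origin we use Hardy's inequality
$\|u\|_2\le\frac2N\|\rho\,\partial_\rho u\|_2$. It follows from
\[
 N\int_0^\infty|u|^2\rho^{N-1}d\rho
 =-2\operatorname{Re}\int_0^\infty\bar u\,\partial_\rho u\,\rho^Nd\rho
\]
on each ray. Taking $u=\zeta_2f$ gives
$\|f\|_{L^2(|y|<2)}\lesssim\|\nabla f\|_2+\|f\|_{L^2(|y|\ge2)}$.
\end{proof}

\subsection{Heat kernel estimates}

\begin{proposition}\label{prop:diagonal}
The kernel $h_t$ exists, and
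$h_t(x,y)\lesssim V(x,\sqrt t)^{-1/2}V(y,\sqrt t)^{-1/2}$.
\end{proposition}

\begin{proof}
Let $f\in L^2$ be nonnegative and supported in $B(x,1)$, with
$\|f\|_1=1$. For $0<t\le1$ put $u_t=H_tf$ and $J(t)=V(x,1)\|u_t\|_2^2$,
so that $J'=-2V(x,1)\EE(u_t)$. If $0<r\le1$, then \eqref{eq:growth} gives
$V(x,1)^{1/2}V(y,r)^{-1/2}\lesssim r^{-D/2}\Phi_1(x,y)$. By
Lemma~\ref{lem:lyapunov},
\[
 \int u_t\,\Phi_1(x,\cdot)\,d\mu=\int f\,H_t[\Phi_1(x,\cdot)]\,d\mu\lesssim1 .
\]
Lemma~\ref{lem:nash} therefore yields
\[
 J\le C_0(-r^2J'+r^{-D})\qquad(0<r,t\le1).
\]
If $J(1)>2C_0$, then $J>2C_0$ on $(0,1]$, and we may choose $r$ with
$r^{-D}=J/(2C_0)$. This gives $(J^{-2/D})'\ge c>0$ on $(0,1]$. In either
case $J(1)\lesssim1$.

Splitting an arbitrary compactly supported $f\in L^2$ into pieces
supported in unit balls, we obtain
$\|H_1f\|_2\lesssim\|fV(\cdot,1)^{-1/2}\|_1$. Hence
\[
 |\langle H_2f,g\rangle|=|\langle H_1f,H_1g\rangle|
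 \lesssim\|fV(\cdot,1)^{-1/2}\|_1\,\|gV(\cdot,1)^{-1/2}\|_1 .
\]
A bounded bilinear form on $L^1\times L^1$ is given by a bounded kernel.
This proves the claim for $t=2$, and \eqref{eq:scaling} gives it for
all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
The kernel is nonnegative and symmetric because $H_t$ is a symmetric
Markov operator. Since
$\|H_t\zeta_L-\zeta_L\|_\infty\le t\|\LL\zeta_L\|_\infty\lesssim tL^{-2}$,
letting $L\to\infty$ gives $H_t1=1$.

Apply Lemma~\ref{lem:lyapunov} with all centers $x_0\in\mathbb Q^n$ and
all $\lambda\in\N$. For $|x-x_0|\le1$ we have
$\Phi_\lambda(x,y)\lesssim e^\lambda\Phi_\lambda(x_0,y)$ and
$\Phi_\lambda(x_0,x)\le2e^\lambda$. Hence, for almost every $x$,
\begin{equation}\label{eq:mass}
 \int\Phi_\lambda(x,y)h_1(x,y)\,d\mu(y)\le e^{C\lambda^2}
 \qquad(\lambda\in\N).
\end{equation}
With \eqref{eq:scaling}, this proves \eqref{eq:moment}.

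To prove \eqref{eq:heat}, put $z_0=x$, $z_3=y$ and write
\[
 h_3(x,y)=\iint\prod_{l=1}^3h_1(z_{l-1},z_l)\,d\mu(z_1)d\mu(z_2).
\]
Let $\varrho=\max_l|z_{l-1}-z_l|$ and $\delta=\max_ld(z_{l-1},z_l)$. Choose
one index at which each maximum is attained, and let $m\in\{1,2,3\}$
differ from both. All four points lie within orbit distance $3\delta$ of
one another. So Proposition~\ref{prop:diagonal} and \eqref{eq:growth} give
$h_1(z_{m-1},z_m)\lesssim e^\delta/V(x,y,1)$. Moreover,
\[
 e^\delta\,\Phi_\lambda(x,y)\le9(1+\varrho^2)e^{4\lambda\delta}
 \le9\prod_{l\ne m}\Phi_{4\lambda}(z_{l-1},z_l).
\]
Using \eqref{eq:mass} twice, together with symmetry, we conclude that
\begin{align*}
 \Phi_\lambda(x,y)h_3(x,y)
 &\lesssim\frac1{V(x,y,1)}\sum_{m=1}^3\iint\prod_{l\ne m}
 (\Phi_{4\lambda}h_1)(z_{l-1},z_l)\,d\mu(z_1)d\mu(z_2)\\
 &\lesssim\frac{e^{C_1\lambda^2}}{V(x,y,1)} .
\end{align*}
For $\lambda=\lfloor d(x,y)/(2C_1)\rfloor+1$ we have
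$C_1\lambda^2-\lambda d(x,y)\le C_1-d(x,y)^2/(4C_1)$. This proves
\eqref{eq:heat} for $t=3$ and $\sigma=2$. The general case follows from
\eqref{eq:scaling} and doubling.
\end{proof}

\subsection{Poisson kernel estimates}
The deduction is the usual one, as in \cite{SHL}.

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
We have $p_t=\int_0^\infty\pi_t(u)h_u\,du$, where
\[
 \pi_t(u)=\frac t{2\sqrt\pi}u^{-3/2}e^{-t^2/(4u)},\qquad
 |t^m\partial_t^m\pi_t(u)|\lesssim tu^{-3/2}e^{-t^2/(8u)}.
\]
Put $s=t+d(x,y)$ and substitute $u=s^2v^2$. Then
\[
 1+\frac{|x-y|}{sv}\ge\frac{t+|x-y|}{s\max(1,v)},
\]
and \eqref{eq:heat} and \eqref{eq:growth} give
\[
 |t^m\partial_t^mp_t(x,y)|\lesssim\frac1{V(x,y,s)}\,\frac ts
 \Bigl(\frac s{t+|x-y|}\Bigr)^\sigma
 \int_0^\infty(v^{-D}+v^{\sigma-\nu})e^{-c/v^2}\frac{dv}{v^2}.
\]
The integral is finite when $\sigma<1+\nu$. Finally,
$\int\partial_t\pi_t\,du=0$ and $\int|t\partial_t\pi_t|\,du\lesssim1$. The
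assertions on $q_t$ thus follow from $H_u1=1$, Fubini's theorem and
Schur's test.
\end{proof}

\section{\texorpdfstring{$(k,a)$-Calder\'on--Zygmund singular integral operators}
{(k,a)-Calderon-Zygmund singular integral operators}}\label{sec:CZ}

\subsection{Splitting the kernel}

\begin{proposition}\label{prop:split}
A kernel satisfying \eqref{eq:K1}--\eqref{eq:K3} can be written as
$K=K_0+K_1$, where $K_0$ is standard with exponent $\varepsilon$ and
constant $\lesssim C_K$, and
\begin{equation}\label{eq:schur}
 \sup_x\int|K_1(x,y)|\,d\mu(y)+\sup_y\int|K_1(x,y)|\,d\mu(x)\lesssim C_K.
\end{equation}
\end{proposition}

\begin{proof}
Write $\varrho=|x-y|$ and $d=d(x,y)$, and assume $C_K=1$. Set $K=0$ on the
null set $\{d=0\}$ and define
\[
 \tau(x,y)=\min\{1,(4d/\varrho-1)_+\},\qquad
 K_0=\tau K,\qquad K_1=(1-\tau)K.
\]
Since $V(x,d)\asymp V(y,d)$, the hypotheses are symmetric in $x$ and $y$
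up to constants. It is therefore enough to treat one variable in each
estimate.

Suppose that $K_1(x,y)\ne0$, so that $d<\varrho/2$. Choose $g\in G$ with
$|y-gx|=d$, and put $r_g=|x-gx|$. Then $|r_g-\varrho|\le d<\varrho/2$,
whence $d<r_g$ and $\varrho>\frac23r_g$. Also $V(x,d)=V(gx,d)$. By
\eqref{eq:K1} and \eqref{eq:inner},
\[
 \int|K_1(x,y)|\,d\mu(y)\lesssim\sum_{g:\,gx\ne x}r_g^{-\varepsilon}
 \int_{B(gx,r_g)}\frac{|y-gx|^\varepsilon}{V(gx,|y-gx|)}\,d\mu(y)
 \lesssim|G|.
\]

Where $K_0\ne0$ we have $d>\varrho/4$, so $|K_0|\lesssim1/V(x,\varrho)$.
Now move $x$ to $x'$, with $h=|x-x'|\le\varrho/2$. Both $d$ and $\varrho$
change by at most $h$. If $h>\varrho/16$, the size bound at the two points
gives the required difference estimate. If $h\le\varrho/16$ and
$d\le\varrho/8$, then $d(x',y)/|x'-y|\le1/5$, so $K_0$ vanishes at both
points. In the remaining case $h\le d/2$ and $d\asymp\varrho$, and
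$|\tau(x',y)-\tau(x,y)|\lesssim h/\varrho$. Then \eqref{eq:K1} and
\eqref{eq:K2} give
$|K_0(x',y)-K_0(x,y)|\lesssim(h/\varrho)^\varepsilon/V(x,\varrho)$.
\end{proof}

\subsection{Boundedness of singular integral operators}
Let $T_1$ be the integral operator with kernel $K_1$, and let $T_0=T-T_1$.
By \eqref{eq:schur}, $T_1$ is bounded on $L^p$ for $1\le p\le\infty$, with
norm $\lesssim C_K$. The operator $T_0$ has the standard kernel $K_0$.

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
It suffices to treat $T_0$. The weak type and $L^p$ bounds are the
Calder\'on--Zygmund theorem recalled in Section~\ref{sec:spaces}. If
$f\in L^\infty$ and $B=B(x_0,r)$, then on $B$ the function $T_0f$ is,
modulo a constant,
\[
 T_0(f\mathbf1_{2B})(x)+\int_{\R^n\setminus2B}
 [K_0(x,y)-K_0(x_0,y)]f(y)\,d\mu(y).
\]
The first term has $L^2$-mean $\lesssim\|T_0\|_{2\to2}\|f\|_\infty$ on
$B$. The second is $\lesssim C_K\|f\|_\infty$ by \eqref{eq:outer}. This is
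the $\BMO$ bound. For $f=1$, the function just described represents the
functional \eqref{eq:T1def}.
\end{proof}

\section{\texorpdfstring{The $T1$ theorem}{The T1 theorem}}\label{sec:T1}

By \eqref{eq:schur} we have
$\|T_1\|_{\WBP}+\|T_11\|_\infty+\|T_1^*1\|_\infty\lesssim C_K$. By
\eqref{eq:T1lim} we have $T1=T_01+T_11$, and likewise for the adjoints.
Thus each quantity in Theorem~\ref{thm:T1} changes by $O(C_K)$ when $T$ is
replaced by $T_0$. \emph{From now on we assume that the kernel of $T$ is
standard.} The only property of $\mu$ used below is doubling.

\subsection{Weak boundedness}
A \emph{bump} on a ball $B$ of radius $r$ is a function supported in $B$,
bounded by $1$, with Lipschitz constant at most $1/r$. Consider the
condition
\begin{equation}\label{eq:bump}
 |\langle T\varphi,\psi\rangle|\le A\mu(B)
 \quad\text{for all balls $B$ and smooth bumps $\varphi,\psi$ on $B$},
\end{equation}
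where we take $A\ge C_K$. It holds if $T$ is bounded on $L^2$. It also
holds if $T\in\WBP$, with $A\lesssim C_K+\|T\|_{\WBP}$.

\begin{lemma}\label{lem:bumps}
Assume \eqref{eq:bump}. If $\varphi$ and $\psi$ are smooth bumps on
$B(y,r)$ and $B(x,r)$ respectively, then
\[
 |\langle T\varphi,\psi\rangle|\lesssim A\,V(x,r)V(y,r)\,W_r^\delta(x,y),
\]
with $\delta=0$ in general and $\delta=\varepsilon$ if
$\int\psi\,d\mu=0$.
\end{lemma}

\begin{proof}
If $|x-y|\le4r$, apply \eqref{eq:bump} on $B(x,5r)$. Otherwise use the
kernel representation and the size estimate. When $\int\psi\,d\mu=0$,
first subtract $K(x,\cdot)$ from the kernel and use the difference
estimate instead.
\end{proof}

\begin{lemma}\label{lem:WBP}
Condition \eqref{eq:bump} implies $T\in\WBP$ for every exponent
$0<\eta\le1$, with $\|T\|_{\WBP}\lesssim A$.
\end{lemma}

\begin{proof}
Let $F$ be as in the definition of $\WBP$. If $|x_0-y_0|\ge4r$, then
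$\langle\mathcal K,F\rangle=\iint KF\,d\mu\,d\mu$ and the size estimate
suffices. Otherwise $F$ is supported in $B\times B$, where $B=B(x_0,5r)$.
Put $s_j=2^{-j}r$, $\theta_j=s_j^{-n}\theta(\cdot/s_j)$ and
$\Theta_j=\theta_j\otimes\theta_j$. If $H$ is continuous and supported in
$2B\times2B$, then
\[
 \langle\mathcal K,H*\Theta_j\rangle
 =\iint H(u,v)\,\langle T\theta_j(\cdot-v),\theta_j(\cdot-u)\rangle\,du\,dv .
\]
Apply Lemma~\ref{lem:bumps}, and write $V(u,s_j)$ and $V(v,s_j)$ as
integrals of indicator functions. Fubini's theorem and \eqref{eq:outer}
give
\[
 |\langle\mathcal K,H*\Theta_j\rangle|
 \lesssim A\|H\|_\infty\iint_{3B\times3B}W^0_{s_j}\,d\mu\,d\mu
 \lesssim A(j+1)\|H\|_\infty\,\mu(B).
\]
Since $F*\Theta_j*\Theta_j\to F$ in $C_c^\infty$,
\[
 F=(F*\Theta_0)*\Theta_0+\sum_{j\ge0}H_j*(\Theta_{j+1}+\Theta_j),
 \qquad H_j=F*(\Theta_{j+1}-\Theta_j).
\]
The H\"older conditions give $\|H_j\|_\infty\lesssim2^{-j\eta}$, and the
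resulting series converges.
\end{proof}

Assume \eqref{eq:bump}. Lemma~\ref{lem:WBP} with $\eta=1/2$ shows that,
for test functions supported in a fixed ball $B$,
\begin{equation}\label{eq:holder}
 |\langle Tf,g\rangle|\le C_{B}\,A\,\|f\|_{C^{1/2}}\|g\|_{C^{1/2}}.
\end{equation}
Mollifications of a compactly supported Lipschitz function converge in
$C^{1/2}$. Hence $\langle Tf,g\rangle$ extends to such functions, and
\eqref{eq:holder}, Lemma~\ref{lem:bumps}, \eqref{eq:T1def} and
\eqref{eq:T1lim} remain valid for them. If $T1=b\in\BMO$, so does the
identity $\langle T1,\psi\rangle=\int b\bar\psi\,d\mu$. (To approximate a
mean-zero $\psi$, mollify it and subtract a small multiple of a fixed bump
to restore the mean.)

\subsection{Tent functions}
Let $\DD_j$ be the family of half-open dyadic cubes $Q=x_Q+[0,2^{-j})^n$.
For $Q\in\DD_j$ define
\[
 \varphi_Q(x)=\prod_{i=1}^n\bigl(1-2^j|(x-x_Q)_i|\bigr)_+,\qquad
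 m_Q=\int\varphi_Q\,d\mu\asymp\mu(Q),\qquad e_Q=\frac{\varphi_Q}{m_Q}.
\]
Then
\begin{equation}\label{eq:refine}
 \sum_{Q\in\DD_j}\varphi_Q=1,\qquad
 \varphi_Q=\sum_{P\in\DD_{j}}\varphi_Q(x_P)\varphi_P
 \quad(Q\in\DD_{j-1}).
\end{equation}
Indeed, on each cube of $\DD_j$ both sides are affine in each variable,
and they agree at the vertices. For compactly supported $f\in L^2$, put
\[
 f_Q=\langle f,e_Q\rangle,\qquad
 S_jf=\sum_{Q\in\DD_j}f_Q\varphi_Q,\qquad
 E_jf=\sum_{Q\in\DD_j}f_Q\mathbf1_Q .
\]
Let $\Lambda_j$ be the set of pairs $\lambda=(Q,P)\in\DD_{j-1}\times\DD_j$
with $\varphi_Q(x_P)\ne0$. This means that $x_P$ and $x_Q$ differ by at
most $2^{-j}$ in each coordinate, and then $\varphi_Q(x_P)\ge2^{-n}$. Each
$P$ occurs in at most $2^n$ pairs of $\Lambda_j$. For
$\lambda\in\Lambda_j$ set
\[
 c_\lambda=\varphi_Q(x_P)m_P\asymp\mu(P),\qquad \psi_\lambda=e_P-e_Q .
\]
Then $\int\psi_\lambda\,d\mu=0$. Moreover, for each $x\in P$, the function
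$\mu(P)\psi_\lambda$ is a bounded multiple of a bump on $B(x,C2^{-j})$.

\begin{lemma}\label{lem:frame}
For compactly supported $f\in L^2$,
\begin{equation}\label{eq:frame}
 S_jf-S_{j-1}f=\sum_{\lambda\in\Lambda_j}c_\lambda
 \langle f,\psi_\lambda\rangle\psi_\lambda,\qquad
 \sum_{j\in\Z}\sum_{\lambda\in\Lambda_j}c_\lambda
 |\langle f,\psi_\lambda\rangle|^2\le\|f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:refine},
\[
 \sum_Qc_\lambda=m_P,\qquad\sum_Pc_\lambda=m_Q,\qquad
 \sum_Pc_\lambda e_P=m_Qe_Q.
\]
So the four terms in the expansion of
$\sum_\lambda c_\lambda(f_P-f_Q)(e_P-e_Q)$ are $S_jf$, $-S_{j-1}f$,
$-S_{j-1}f$ and $S_{j-1}f$. This is the identity. Pair it with $f$ and
sum over $j$. The sum telescopes, and
$0\le\langle S_jf,f\rangle=\sum_Qm_Q|f_Q|^2\le\|f\|_2^2$ by the
Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:osc}
For compactly supported $f\in L^2$,
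\[
 \sum_{j\in\Z}\iint W_{2^{-j}}^\varepsilon(x,y)\,|E_jf(x)-E_jf(y)|^2
 \,d\mu(x)d\mu(y)\lesssim\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\Omega_j(x)=\max\{|f_P-f_Q|:(Q,P)\in\Lambda_j,\ x\in P\}$. By
\eqref{eq:frame}, $\sum_j\|\Omega_j\|_2^2\lesssim\|f\|_2^2$.

The dyadic parent of $P$ forms a pair with $P$, so
$|E_jf-E_{j-1}f|\le\Omega_j$. Next suppose that $|x-y|\le2^{-j}$, and let
$P,P'\in\DD_j$ contain $x$ and $y$. Given two integers that differ by at
most $1$, some even integer is within distance $1$ of both. Applying this
in each coordinate, we find $Q$ with $(Q,P),(Q,P')\in\Lambda_j$. Hence
$|E_jf(x)-E_jf(y)|\le\Omega_j(x)+\Omega_j(y)$.

For arbitrary $x,y$, let $m\ge0$ be the least integer with
$|x-y|\le2^{m-j}$. The two inequalities just proved give
\[
 |E_jf(x)-E_jf(y)|\le\sum_{i=0}^m\bigl(\Omega_{j-i}(x)+\Omega_{j-i}(y)\bigr).
\]
By the Cauchy--Schwarz inequality,
\[
 |E_jf(x)-E_jf(y)|^2\lesssim(1+2^j|x-y|)^{\varepsilon/2}
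 \sum_{i\ge0}2^{-i\varepsilon/2}
 \bigl(\Omega_{j-i}(x)^2+\Omega_{j-i}(y)^2\bigr).
\]
The first factor turns $W^\varepsilon_{2^{-j}}$ into
$W^{\varepsilon/2}_{2^{-j}}$. By \eqref{eq:outer}, the $j$th integral is
therefore $\lesssim\sum_{i\ge0}2^{-i\varepsilon/2}\|\Omega_{j-i}\|_2^2$.
Summing over $j$ completes the proof.
\end{proof}

\subsection{\texorpdfstring{Proof of the $T1$ theorem}{Proof of the T1 theorem}}

\begin{proposition}\label{prop:square}
Assume \eqref{eq:bump} with $A\lesssim1$, and let $b=T1$ satisfy
$\|b\|_{\BMO}\lesssim1$. For $f\in C_c^\infty$ and $\iota\in\{0,1\}$,
\[
 \sum_{j\in\Z}\sum_{\lambda\in\Lambda_j}c_\lambda
 |\langle TS_{j-\iota}f,\psi_\lambda\rangle|^2\lesssim\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
Fix $\lambda=(Q,P)\in\Lambda_j$ and $x\in P$, and write $l=j-\iota$. For
$Q'\in\DD_l$, Lemma~\ref{lem:bumps} gives
\[
 |\langle T\varphi_{Q'},\psi_\lambda\rangle|
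 \lesssim\int_{Q'}W^\varepsilon_{2^{-l}}(x,y)\,d\mu(y).
\]
Thus $\sum_{Q'}\langle T\varphi_{Q'},\psi_\lambda\rangle$ converges
absolutely. By \eqref{eq:T1lim} and \eqref{eq:refine}, its sum is
$\langle b,\psi_\lambda\rangle$. Hence
\[
 \langle TS_lf,\psi_\lambda\rangle=E_lf(x)\langle b,\psi_\lambda\rangle
 +\sum_{Q'\in\DD_l}\bigl(f_{Q'}-E_lf(x)\bigr)
 \langle T\varphi_{Q'},\psi_\lambda\rangle .
\]
We have $|E_lf(x)|\lesssim\inf_PMf$. By the Cauchy--Schwarz inequality and
\eqref{eq:outer},
\[
 |\langle TS_lf,\psi_\lambda\rangle|^2\lesssim
 |\langle b,\psi_\lambda\rangle|^2\inf_P(Mf)^2
 +\int W^\varepsilon_{2^{-l}}(x,y)|E_lf(x)-E_lf(y)|^2\,d\mu(y).
\]
Integrate over $x\in P$ and sum over $\lambda$ and $j$, recalling that
$c_\lambda\asymp\mu(P)$. By Lemma~\ref{lem:osc}, the last term contributes
$\lesssim\|f\|_2^2$. It remains to estimate
\[
 \sum_P\alpha_P\inf_P(Mf)^2,\qquad
 \alpha_P=\sum_{Q:\,\lambda=(Q,P)\in\Lambda_j}
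 c_\lambda|\langle b,\psi_\lambda\rangle|^2\quad(P\in\DD_j).
\]

Let $P_0$ be a dyadic cube. All the functions $\psi_\lambda$ with
$P\subset P_0$ are supported in one ball $B$ with
$\mu(B)\lesssim\mu(P_0)$, and they have mean zero. Applying
\eqref{eq:frame} to $(b-b_B)\mathbf1_B$ and then the John--Nirenberg
inequality, we get $\sum_{P\subset P_0}\alpha_P\lesssim\mu(P_0)$. In any
finite family of dyadic cubes, group those with $\inf_PMf>s$ under the
maximal ones among them. This shows that their weights $\alpha_P$ sum to
$\lesssim\mu\{Mf>s\}$. Consequently,
\[
 \sum_P\alpha_P\inf_P(Mf)^2\lesssim\int_0^\infty2s\,\mu\{Mf>s\}\,ds
 \lesssim\|f\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T1}]
If $T$ is bounded on $L^2$, then \eqref{eq:bump} holds, so $T\in\WBP$ by
Lemma~\ref{lem:WBP}. The proof of Theorem~\ref{thm:Lp}, applied to $T$
and $T^*$, gives $T1,T^*1\in\BMO$.

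Conversely, normalize $C_K+\|T\|_{\WBP}+\|T1\|_{\BMO}+\|T^*1\|_{\BMO}=1$.
Proposition~\ref{prop:square} then applies to both $T$ and $T^*$. Let
$f,g\in C_c^\infty$, and choose $I\in\Z$ such that both are supported in
$B(0,2^{-I})$. For $J>I$,
\begin{multline*}
 \langle TS_Jf,S_Jg\rangle=\langle TS_If,S_Ig\rangle
 +\sum_{j=I+1}^J\langle TS_jf,(S_j-S_{j-1})g\rangle\\
 +\sum_{j=I+1}^J\langle(S_j-S_{j-1})f,T^*S_{j-1}g\rangle .
\end{multline*}
By Lemma~\ref{lem:frame} and Proposition~\ref{prop:square}, the first sum
is at most
\[
 \Bigl(\sum_{j,\lambda}c_\lambda|\langle TS_jf,\psi_\lambda\rangle|^2\Bigr)^{1/2}
 \Bigl(\sum_{j,\lambda}c_\lambda|\langle g,\psi_\lambda\rangle|^2\Bigr)^{1/2}
 \lesssim\|f\|_2\|g\|_2
\]
in absolute value, and the second is estimated in the same way. Each of
$S_If$ and $S_Ig$ involves a bounded number of tent functions, all with
$m_Q\asymp V(0,2^{-I})$. Since $|f_Q|\le m_Q^{-1/2}\|f\|_2$, and similarly
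for $g$, Lemma~\ref{lem:bumps} gives
$|\langle TS_If,S_Ig\rangle|\lesssim\|f\|_2\|g\|_2$.

Finally, $S_Jf-f=\sum_{Q\in\DD_J}(f_Q-f)\varphi_Q$ is $O(2^{-J})$
uniformly. Its Lipschitz constant and its support remain bounded as
$J\to\infty$, so $S_Jf\to f$ in $C^{1/2}$. The same holds for $g$. By
\eqref{eq:holder},
\[
 |\langle Tf,g\rangle|=\lim_{J\to\infty}|\langle TS_Jf,S_Jg\rangle|
 \lesssim\|f\|_2\|g\|_2 .
\]
Since $C_c^\infty$ is dense in $L^2$, the theorem follows.
\end{proof}

\end{document}
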